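# A short proof of the Lin–You bounds on the oriented diameter of graphs of diameter four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(d,g)$ be the largest oriented diameter of a bridgeless graph of diameter $d$ and edge girth $g$. Lin and You proved that $F(4,2)=4$, $F(4,3)\le 12$, $F(4,9)=12$, and $F(4,g)\le 13$ for $g\in\{6,7,8\}$. We give a short, self-contained proof of their theorem. The argument for $F(4,9)$ shows that $F(d,2d+1)=3d$ for every $d\ge1$.

## 1. Introduction

Graphs are finite, connected and loopless, and may have parallel edges. The *oriented diameter* $\overrightarrow{\mathrm{diam}}(G)$ of a bridgeless graph $G$ is the least diameter of a strong orientation of $G$. We write $\partial(x,y)$ for directed distance.

Let $\ell(e)$ be the length of a shortest cycle through the edge $e$. The *edge girth* of $G$ is $g^*(G)=\max_e\ell(e)$. Let $f(d)$ be the largest oriented diameter of a bridgeless graph of diameter $d$, and let $F(d,g)$ be the same maximum restricted to graphs of edge girth $g$.

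**Known results.** Chvátal and Thomassen [4] proved $\frac12d^2+d\le f(d)\le 2d^2+2d$ and $f(2)=6$. The work of Kwok, Liu and West [6] and of Wang and Chen [9] gives $f(3)=9$. It is now known that $f(d)=\frac12d^2+O(d)$; see [1, 3]. For diameter four, Babu, Benson, Rajendraprasad and Vaka [2] proved $f(4)\le21$. Lin and You [8] then proved
$$F(4,2)=4,\qquad F(4,3)\le12,\qquad F(4,9)=12,\qquad F(4,g)\le13\quad(g=6,7,8).\tag{1}$$

The bound on $f(4)$ was later lowered to $18$ by Lin, Wang and You [7], and to $16$ by Feng, Lei, Lian and Ren [5]. The latter paper quotes [8] for all graphs of edge girth at least $6$. To my knowledge, the proof in [8] is the only previous proof of the bound $13$. It divides the vertices into about a hundred classes, orients the edges in nine constructions, and verifies the result in fifteen claims.

**This paper.** We prove the following theorem without using any outside result.

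**Theorem 1.** *Let $G$ be a bridgeless graph of diameter $d\ge1$.*

* **(a)** *If $g^*(G)=2$, then $\overrightarrow{\mathrm{diam}}(G)=d$.*
* **(b)** *If $g^*(G)=3$, then $\overrightarrow{\mathrm{diam}}(G)\le3d$.*
* **(c)** *If $g^*(G)=2d+1$, then $\overrightarrow{\mathrm{diam}}(G)\le3d$. For every $d$, some such graph attains equality.*
* **(d)** *If $d=4$ and $g^*(G)\ge6$, then $\overrightarrow{\mathrm{diam}}(G)\le13$.*

Taking $d=4$ gives (1). The main contribution is the proof of (d), which uses one orientation, one inductive estimate and two final cases. The upper bound in (c) extends the case $d=4$ proved in [8].

**Credit for ideas.** Classifying vertices by their distances to the ends of an edge $uv$ is the approach of [6, 2, 9, 8]. Here we measure these distances in $G-uv$. The vertices removed in Section 4.1 are also treated separately in [8], and our set $S$ plays the role of the $R$–$S$ orientations of [6, 9]. Orienting edges by a distance function in a partly oriented graph also occurs in [5]. Part (b) is essentially the triangle case of a lemma in [4]. The example in (c) is the subdivided $K_4$ of [6], which is also used in [8].

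## 2. Two coordinates

Fix an edge $uv$ that lies on a cycle of $G$. Put $H=G-uv$ and
$$a(x)=\operatorname{dist}_H(v,x),\qquad b(x)=\operatorname{dist}_H(x,u),\qquad s(x)=a(x)+b(x).$$

Once $uv$ is fixed, neighbours and walks refer to $H$ unless stated otherwise. A step from $x$ to $y$ along an edge is *up*, *level* or *down* according as $b(y)-b(x)$ is $1$, $0$ or $-1$. We also call the edge an up, level or down edge of $x$. Note that *a down step never increases $s$*.

**Lemma 2.** *Suppose that $G$ has diameter at most $d$.*

1. *If $a(x)+b(y)\ge d$ and $b(x)+a(y)\ge d$, then $\operatorname{dist}_H(x,y)\le d$.*
2. *Every vertex $x$ satisfies $\ell(uv)-1\le s(x)\le 2d$.*

*Proof.* (1) Every $x$–$y$ path of $G$ that uses $uv$ has length at least $d+1$. So a shortest $x$–$y$ path of $G$ lies in $H$.

(2) The lower bound holds because $\operatorname{dist}_H(u,v)=\ell(uv)-1$. For the upper bound, assume by symmetry that $b(x)\le a(x)$. Then $b(x)=\operatorname{dist}_G(x,\{u,v\})\le d$, so we may assume $a(x)>d$. Choose $z$ with $a(z)=d-b(x)$. By (1), $\operatorname{dist}_H(z,x)\le d$. Hence $a(x)\le 2d-b(x)$. ∎

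## 3. Proof of Theorem 1(a)–(c)

**(a)** Every edge has a parallel edge, so we can join each pair of adjacent vertices by arcs in both directions. This preserves all distances.

**(b)** Take a maximal partial orientation in which every arc lies on a directed cycle of length at most $3$. It suffices to show that $\partial(x,y)\le3$ whenever $xy$ is an edge. This is clear if $xy$ is oriented.

Otherwise take a cycle of length at most $3$ through $xy$. By maximality it cannot be completed to a directed cycle. So it is a triangle $xyz$ with $x\to z\leftarrow y$ or $x\leftarrow z\to y$. In both cases $\partial(x,z)+\partial(z,y)\le3$.

**(c)** Choose $uv$ with $\ell(uv)=2d+1$. By Lemma 2, $s(x)=2d$ for all $x$. Orient $u\to v$, all non-level edges of $H$ downwards, and the level edges arbitrarily. All shortest paths of $H$ from $v$, and all those to $u$, are then directed. So
$$\partial(x,y)\le b(x)+1+a(y)=2d+1+b(x)-b(y).$$

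This is at most $3d$ unless $b(x)\ge b(y)+d$. In that case walk down from $x$ to a vertex $x'$ with $b(x')=b(y)+d$. Then $a(x')+b(y)=d$, so Lemma 2 gives an $x'$–$y$ path of length at most $d$. All its steps must be down. Hence $\partial(x,y)\le b(x)-b(y)\le2d$.

For equality, join a vertex $o$ to the vertices of a triangle $t_1t_2t_3$ by internally disjoint paths $P_1,P_2,P_3$ of length $d$. Any two vertices lie on a common cycle of length $2d+1$, and no shorter cycle passes through $o$. So the graph has diameter $d$ and edge girth $2d+1$.

In a strong orientation each $P_i$ is a directed path. Up to symmetry and reversal of all arcs, $P_1$ and $P_2$ leave $o$, and $P_3$ enters $o$. Let $x$ follow $o$ on $P_1$, and let $y$ precede $t_2$ on $P_2$. If $t_3\to t_1$, then
$$\partial(x,y)\ge(d-1)+2+d+(d-1)=3d.$$
So we may assume $t_1\to t_3$, and likewise $t_2\to t_3$. By symmetry assume $t_2\to t_1$. Now $t_2$ can be entered only along $P_2$, so $\partial(x,t_2)\ge(d-1)+1+d+d=3d$. ∎

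## 4. Proof of Theorem 1(d)

Fix $uv$ with $\ell(uv)\ge6$. By Lemma 2,
$$5\le s(x)\le8\quad\text{for every vertex }x.$$

### 4.1. A reduction

**Proposition 3.** *Let $G$ have diameter at most $4$, and let $uv$ lie on a cycle, with $\ell(uv)\ge6$. Suppose that*

* **(H1)** *every vertex other than $u,v$ has degree at least $2$;*
* **(H2)** *every vertex with $a=1$ has a neighbour with $a=2$, and every vertex with $b=1$ has a neighbour with $b=2$.*

*Then $G$ has an orientation of diameter at most $13$ in which all distances to and from $u$ and $v$ are at most $9$.*

We first deduce Theorem 1(d). Let $W_v$ be the set of vertices with $a=1$ that have no neighbour with $a=2$. Define $W_u$ in the same way using $b$. Delete $W_u\cup W_v$.

Every neighbour of a vertex of $W_v$ is equal or adjacent to $v$. So in any walk the vertices of $W_v$ can be replaced by $v$, and similarly those of $W_u$ by $u$. Thus the deletion preserves distances between the remaining vertices, both in $G$ and in $H$.

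Since $s\ge5$, no vertex with $a=2$ or $b=2$ is deleted, so (H2) now holds. A remaining vertex other than $u,v$ that lost a neighbour has $a=1$ or $b=1$, so (H1) holds too. Orient the remaining graph by Proposition 3.

While some $w\in W_v$ is on no oriented edge, take a cycle of length at most $3$ through $w$ and $v$. One exists because $w$ has degree at least $2$. At most one edge of this cycle is already oriented, so we can make it a directed cycle. Do the same for $W_u$ and $u$, and orient any remaining edges arbitrarily.

Each deleted vertex is now within distance $2$, in both directions, of one of $u,v$. So every distance involving a deleted vertex is at most $2+9+2=13$.

It remains to prove Proposition 3. We would like to direct all shortest paths from $v$ and all shortest paths to $u$, as in part (c). These two demands conflict on certain edges, which we call spokes. We give priority to the paths to $u$ and estimate the cost to the paths from $v$.

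### 4.2. Spokes and allowed walks

Call $x$ *inner* if $s(x)\le6$, and *outer* if $s(x)\ge7$. A *spoke of $x$* is an edge $xp$ with
$$a(p)=a(x)-1\quad\text{and}\quad b(p)=b(x)-1.$$
Since $5\le s\le8$, its upper end $x$ is outer and its lower end $p$ is inner.

A *tip* is a vertex that has a spoke and whose other edges are all level. By (H1), a tip has at least one level edge.

We build a set $S$ of tips. Start with all tips that have a neighbour with larger $a$. Then, while some tip outside $S$ has no neighbour in $S$, add one such tip. Call the tips left outside $S$ *idle*. Then:

* **(T1)** Every $x\in S$ has a level edge to a vertex outside $S$.
* **(T2)** An idle tip has no neighbour with larger $a$, and has a level edge to a vertex of $S$.

To see (T1), first let $x$ be an initial member, and let $x'$ be a neighbour with larger $a$. The edge $xx'$ is level, so $s(x)=7$ and $s(x')=8$. Thus all initial members have $s=7$, and $x'$ is not one of them. Nor is $x'$ added later, since it is adjacent to $x$. If instead $x$ was added later, then none of its neighbours is ever in $S$. Property (T2) holds by construction, because the spoke of a tip leads to an inner vertex and so not to $S$.

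*Mark* the spoke of each vertex of $S$. Also mark one spoke of each vertex that has a spoke and at least two down edges. A step is *allowed* if it is level, is down, or goes up a marked spoke.

Let $\mu(x)$ be the least length of a $v$–$x$ walk consisting of allowed steps. Lemma 4 will show that $\mu$ is finite. Clearly $\mu\ge a$, and an allowed step increases $\mu$ by at most $1$. Call $x$ *exact* if $\mu(x)=a(x)$.

*Inner vertices are exact.* Indeed, $s$ is nondecreasing along a shortest path from $v$, and an up step on such a path is along a spoke. So a shortest path from $v$ to an inner vertex has no up step. It follows that *upper ends of marked spokes are exact*. In particular, all vertices of $S$ are exact.

### 4.3. Estimating $\mu$

Among all vertices with $a=2$ or $b=2$, choose $z$ with $s(z)$ largest. Proposition 3 is symmetric in $u$ and $v$, so we may assume they were named so that $a(z)=2$. Put
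$$c=\max\{5,b(z)\}\in\{5,6\}.$$

**Lemma 4.** *If $y$ is not an idle tip, then*
$$\mu(y)\le a(y)+\max\{0,\,c-b(y)\}.$$
*If $y$ is an idle tip, then $\mu(y)\le a(y)+1$, and either $y$ is exact or it has an exact neighbour with the same values of $a$ and $b$.*

*Proof.* The statement on idle tips follows from (T2). We prove the first statement by induction on $a(y)-b(y)$. We may assume that $y$ is not exact. Then $y$ is outer and no spoke of $y$ is marked.

Suppose first that $y$ has a neighbour $p$ with $a(p)=a(y)-1$ and $b(p)\ge b(y)$. By (T2), $p$ is not idle. The step from $p$ to $y$ is allowed, so the bound for $p$ gives the bound for $y$.

Otherwise $y$ has a spoke. As no spoke of $y$ is marked, this is its only down edge, and $y\notin S$. Since $y$ is not idle, it is not a tip. So it has an up edge $yp$. As we are not in the first case, $a(p)\ge a(y)$. Since $y$ is outer, this forces
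$$a(p)=a(y),\qquad s(y)=7,\qquad s(p)=8.$$

The lower end of the spoke of $y$ has $s=5$, so $\operatorname{dist}_H(u,v)=5$. Hence $b(p)\le a(p)+5$, which gives $b(p)\le6$. If $b(p)=6$, then $a(p)=2$, so $c=6$ by the choice of $z$. Thus $b(p)\le c$ in every case. Also $p$ is not a tip, because its down edge $py$ is not a spoke. By induction,
$$\mu(y)\le\mu(p)+1\le a(p)+c-b(p)+1=a(y)+c-b(y).\qquad∎$$

Put $e(y)=\mu(y)+b(y)$.

**Lemma 5.**

1. *We have $\mu(u)\le8$, and $\mu(y)\le7$ for all $y\ne u$.*
2. *We have $e(y)\le10$ for all $y$. If $e(y)=10$, then $b(y)\le4$ and $y$ has no inner neighbour.*

*Proof.* We first show that
$$\mu(y)\le6\quad\text{whenever}\quad 2\le b(y)\le c-3.\tag{2}$$

If $z$ is inner, then $c=5$ and $b(y)=2$. By the choice of $z$, the vertex $y$ is inner, so $\mu(y)=a(y)\le4$.

If $z$ is outer, then $b(z)=c$. By Lemma 4 there is an exact vertex $z'$ with $a(z')=2$ and $b(z')=c$. Lemma 2 gives a $z'$–$y$ path of length at most $4$. This path lowers $b$ by at least $3$, so it has no up step. Hence $\mu(y)\le2+4$, which proves (2).

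By (2) and (H2), $\mu(y)\le7$ when $b(y)=1$, and therefore $\mu(u)\le8$. So $e(y)\le9$ when $b(y)\le c-3$. By Lemma 4, $e(y)\le9$ when $b(y)\ge c-1$, and $e(y)\le10$ when $b(y)=c-2$. In particular $\mu(y)\le7$ when $b(y)\ge3$, which completes part 1.

Now let $e(y)=10$. Then $b(y)=c-2\le4$, $s(y)=8$ and $\mu(y)=a(y)+2$. So $y$ is neither exact nor a tip. Suppose that $y$ has an inner neighbour. The joining edge is a spoke of $y$, and it is the only down edge of $y$ because $y$ is not exact. As $y$ is not a tip, it has an up edge $yp$. Then $e(y)\le e(p)\le9$, a contradiction. ∎

### 4.4. The orientation

Let $S^*$ be the set of vertices of $S$ that have no level edge to a vertex of smaller $\mu$. Orient $u\to v$, and orient $H$ as follows.

* Marked spokes point up, except for the spokes of the vertices of $S\setminus S^*$.
* All other non-level edges point down.
* A level edge points to its end with larger $\mu$. In a tie it points out of $S^*$ if exactly one end is in $S^*$, and is oriented arbitrarily otherwise.

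Put $\beta(x)=b(x)+1$ for $x\in S^*$, and $\beta(x)=b(x)$ otherwise.

**Lemma 6.**

1. *An $x$–$y$ walk with no up step and of length at most $\mu(y)-\mu(x)$ is directed.*
2. *Every vertex $x$ satisfies $\partial(v,x)\le\mu(x)$ and $\partial(x,u)\le\beta(x)$.*
3. *We have $\beta(v)\le8$, and $\beta(x)\le7$ for all $x\ne v$.*

*Proof.* (1) Each step increases $\mu$ by at most $1$, and hence by exactly $1$. So the level steps follow arcs. A step down a marked spoke decreases $\mu$, since both ends are exact. So the down steps use unmarked edges and also follow arcs.

(2) Every $x\ne v$ receives an arc from a vertex of smaller $\mu$. If $x\in S\setminus S^*$, a level edge provides it. Otherwise the last step of a shortest allowed walk to $x$ provides it. Thus $\partial(v,x)\le\mu(x)$.

Every $x\notin S^*\cup\{u\}$ has a down edge that points down. Its lower end has an up edge, so it is not a tip and is not in $S^*$. Repeating this, we reach $u$ in $b(x)$ steps. If $x\in S^*$, the edge given by (T1) points away from $x$, so $\partial(x,u)\le b(x)+1$.

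(3) We have $b(x)\le8-a(x)$ and $v\notin S$, so only the case $a(x)=1$, $b(x)=7$ needs checking. By (H2), such an $x$ has a neighbour with $a=2$. The edge to this neighbour is a down edge that is not a spoke. So $x$ is not a tip, and $\beta(x)=7$. ∎

### 4.5. The diameter

By Lemmas 5 and 6, all distances from $v$ and to $u$ are at most $8$. Using the arc $u\to v$, all distances from $u$ and to $v$ are at most $9$.

Now let $x\ne v$ and $y\ne u$. Since $\partial(x,y)\le\beta(x)+1+\mu(y)$, we may assume that
$$\beta(x)+\mu(y)\ge13.\tag{3}$$
Both terms are at most $7$, so both are at least $6$. In particular $b(x)\ge5$. We show that $\partial(x,y)\le6$.

**Case 1: $a(x)+b(y)\ge4$.** By Lemma 2 there is an $x$–$y$ path $P$ of length at most $4$.

Suppose that $P$ has an up step. Let the last one go from $w'$ to $w$, with $i$ steps before it and $j$ steps after it. Then $b(x)+1\le b(w)+i$ and $\mu(y)\le\mu(w)+j$. Therefore
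$$13\le\beta(x)+\mu(y)\le b(x)+1+\mu(y)\le e(w)+i+j\le10+3.$$
Equality holds throughout. So $x\in S^*$, the first $i$ steps are all down, and $e(w)=10$. By Lemma 5, $b(w)\le4<b(x)$, so $i\ge1$. The first step goes down from the tip $x$ and so reaches an inner vertex. Down steps do not increase $s$, so $w'$ is inner. This contradicts Lemma 5(2).

Hence $P$ has no up step. Moreover $\beta(x)+\mu(x)\le9$. For $x\in S^*$ this holds because $x$ is exact. For $x\notin S^*$ it follows from Lemma 5(2), as $b(x)\ge5$. By (3), $\mu(y)-\mu(x)\ge4$. So $P$ is directed by Lemma 6(1).

**Case 2: $a(x)+b(y)\le3$.** Here $a(x),b(y)\in\{1,2\}$. Both $x$ and $y$ are outer, since an inner $x$ would have $\beta(x)=b(x)\le5$, and an inner $y$ would have $\mu(y)=a(y)\le5$.

If $a(x)=2$, put $x'=x$. If $a(x)=1$, use (H2) to choose a neighbour $x'$ with $a(x')=2$. In the latter case $b(x)\ge6$ and $x$ is not idle, so $x$ is exact by Lemma 4. The step from $x$ to $x'$ then increases $\mu$ and is not up, since $b(x')\le6$. So it follows an arc. In both cases $b(x')\in\{5,6\}$.

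Similarly, let $y'$ be $y$ or a neighbour of $y$, with $b(y')=2$. By Lemma 2 there is an $x'$–$y'$ path of length at most $4$. It lowers $b$ by at least $3$, so it has no up step. Adding the steps $xx'$ and $y'y$ where needed gives an $x$–$y$ walk $Q$ with no up step and of length at most $7-a(x)$.

Suppose $b(x')=6$. Then every step of $Q$ after $x'$ is down. Since $y$ is outer and down steps do not increase $s$, this part of $Q$ has no inner vertex. So it uses no spoke, and $Q$ is directed.

Suppose $b(x')=5$. If $x=x'$, then $\beta(x)\ge6$ forces $x\in S^*$. If $x\ne x'$, then $b(x)=6$, and $x$ is not a tip because its down edge $xx'$ is not a spoke. Either way, $x$ is exact and $\beta(x)=6$. By (3), $\mu(y)-\mu(x)\ge7-a(x)$. So $Q$ is directed by Lemma 6(1).

This proves Proposition 3 and completes the proof of Theorem 1. ∎
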